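\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{Transfer factors for the classical groups:\\ a uniform proof of the formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

Transfer factors, ordinary ([LS]) or twisted ([KS]), are built from cohomology classes and auxiliary choices. In applications one often needs them as functions of eigenvalues. Waldspurger gave such expressions in [W2], proposition 1.10. There are nine: one for symplectic groups, and two each, according to the parity of the dimension, for special orthogonal groups, unitary groups, twisted linear groups and the base change of unitary groups. He wrote out the proof for the twisted linear group in odd dimension. That proof takes the splitting invariant from [W1], makes a special choice of $\chi$-data, and follows signs through several kinds of Galois orbits.

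We treat the nine cases together, starting from the definitions. Two observations remove most of the calculation. First, the difficult terms can be read off one eigenline at a time, and the Borel subgroup used to define them is arbitrary. For each line we choose a Borel subgroup which makes it the highest weight line. The Weyl group representatives attached to its stabilizer then fix it, and there are no signs to follow. Second, writing the element as $t/\bar t$ provides $a$-data for which $\Delta_{II}$ cancels the $\chi$-data in $\Delta_{III}$ root by root, whatever these $\chi$-data are.

Six formulas come out exactly as in [W2]. {\bf The other three have to be corrected.} In the symplectic case one characteristic polynomial must be replaced by another. In the unitary and base change cases of even dimension a constant sign must be changed. The result is proposition 1.6, and 1.7 gives two tests, independent of our proof, which the uncorrected list fails. References to [W2] are to the arXiv text of November 2009; we have not compared it with the journal version.

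Several ideas come from earlier work. The parameters, and the reduction in 2.1 of a twisted element to an element of a torus, are those of [W2]. Lemma 2.4 extends to arbitrary $a$-data the Lie algebra formula of [W1], X.8 (see also [GH]), which is closely related to Kottwitz's description by Kostant sections ([Ko]). For $GL_n$, a result of the type of lemma 2.5 is due to Tam ([T]). The family $(u_\alpha)$ of 2.1 is a point of Kaletha's double cover of the torus, and the use made of it follows the point of view of [Ka1] and [Ka2], where transfer factors are freed from $a$-data and $\chi$-data in general. None of these results is assumed below. The first section sets up and states the formulas, and the second proves them.

\section{The results}

\subsection{Notation}

Let $F\neq\mathbb C$ be a local field of characteristic zero, with algebraic closure $\bar F$, Galois group $\Gamma$ and Weil group $W_F$. For $L/F$ finite, we identify characters of $L^\times$ with characters of $W_L$. If $L\subset L'$, restriction from $W_L$ to $W_{L'}$ corresponds to composition with the norm $\Nm_{L'/L}$. Composition with the transfer $W_L\to W_{L'}^{ab}$ corresponds to restriction from $L'^\times$ to $L^\times$. A quadratic \'etale algebra $L'/L$ defines a character $\sgn_{L'/L}$ of $L^\times$, trivial if $L'$ is split. We write $\sgn_\delta$ for the character attached to $F[\sqrt\delta]/F$.

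In the unitary and base change cases, $E$ is a quadratic extension of $F$, with conjugation $z\mapsto\bar z$. In the other cases $E=F$. Throughout, $V$ is an $E$-vector space of dimension $d\geq1$, and forms on $V$ are semilinear in the first variable.

\subsection{Groups and twisted groups}

{\bf The untwisted cases.} The space $V$ carries a nondegenerate symplectic, symmetric or hermitian form $q$, and $G$ is the neutral component of its isometry group. In the even orthogonal case the discriminant is $\delta=(-1)^{d/2}\det q$. The split group $SO_2$ is excluded.

{\bf The twisted cases.} Here $G$ is $GL(V)$, regarded as a group over $F$, and $\tilde G$ is the variety of nondegenerate sesquilinear forms on $V$, with $(g\tilde xg')(v,v')=\tilde x(g^{-1}v,g'v')$. This is the twisted linear case if $E=F$ and the base change case otherwise. A basis $(e_k)$ and a scalar $\nu\in E^\times$ give the base point
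$$\tilde\theta(e_k,e_l)=\nu(-1)^k\delta_{k,d+1-l}.$$
The automorphism $\theta$ of $G$ is defined by $\tilde\theta g=\theta(g)\tilde\theta$.

\subsection{Quasi-split forms and pinning}

We fix a space $(V_0,q_0)$ whose connected isometry group $G_0$ is quasi-split. In the untwisted cases it has the same type and dimension as $(V,q)$, and the same determinant if $q$ is symmetric. An isometry between the two spaces over $\bar F$ then makes $G$ a pure inner twist of $G_0$. In the twisted cases $(V_0,q_0)=(V,\tilde\theta)$.

Fix an $F$-pinning of $G_0$, and let $N$ be the sum of its root vectors. Put $\ell=d-2$ if $G_0$ is even orthogonal and $\ell=d-1$ otherwise. Let $\eta$ be a nonzero value of $q_0(v,N^\ell v)$, for $v\in V_0$. Unless $G_0=SO_2$, the form $q_0(v,N^\ell v')$ has rank one, so $\eta$ is well defined up to a factor $z\bar z$ with $z\in E^\times$.

\subsection{Conjugacy classes}

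Consider an \'etale $E$-algebra $A=\prod_{i\in I}F_i$ with an involution $z\mapsto\bar z$ extending that of $E$. We require each $F_i$ to be stable, and quadratic over its fixed subalgebra $F_{\pm i}$, which is a field. Put $A^\natural=\prod_iF_{\pm i}$. An element $c\in A^\times$ defines the form
$$[c](w,w')=\operatorname{trace}_{A/E}(\bar ww'c)$$
on $A$. Let $D=F$ if $E=F$ and $d$ is odd, and $D=0$ otherwise.

We consider strongly regular semisimple elements, without eigenvalue $\pm1$ in the even orthogonal case. They are described as follows.

{\bf The untwisted cases.} For $x\in G(F)$, there is an orthogonal decomposition $(V,q)\simeq(A,[c])\oplus D$ in which $x$ fixes $D$ and acts on $A$ by an element $y$ with $y\bar y=1$. We have $\bar c=-c$ in the symplectic case and $\bar c=c$ otherwise.

{\bf The twisted cases.} For $\tilde x\in\tilde G(F)$, we have $(V,\tilde x)\simeq(A,[x])\oplus(D,x_D)$ with $x\in A^\times$, and $x_D\in F^\times$ if $D\neq0$. We put $y=(-1)^{d+1}(\bar\nu/\nu)\,x/\bar x$.

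In every case $y$ has distinct eigenvalues on the $E$-space $A$. If $E=F$, these differ from $\pm1$.

\subsection{$L$-groups and endoscopic data}

Let $\St$ be the standard representation of $\hat G\rtimes W_E$. In the base change case it is that of the first factor of $\hat G=GL_d(\mathbb C)^2$. The group $W_E$ acts trivially, with one exception: in the even orthogonal case, elements which move $\sqrt\delta$ exchange the two middle basis vectors.

We use the elliptic data $(H,s,{}^L\xi)$ of [W2], 1.8, and recall all that is needed about them. The group $H=H^-\times H^+$ is a product of quasi-split classical groups, attached to spaces of dimensions $d^\pm$, with discriminants $\delta^\pm$ in the even orthogonal case. Let $\St^\pm$ be their standard representations. On $\hat H\rtimes W_E$ we have
$$\St\circ{}^L\xi=(\mu^-\otimes\St^-)\oplus(\mu^+\otimes\St^+),\leqno(1)$$
where $\mu^\pm$ are characters of $E^\times$. The possibilities are:
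$$\begin{array}{l|cc|c|cc}
&H^-&H^+&d^-+d^+&\mu^-|_{F^\times}&\mu^+|_{F^\times}\\ \hline
\text{symplectic}&SO_{even}&Sp&d&1&\sgn_{\delta^-}\\
\text{odd orthogonal}&SO_{odd}&SO_{odd}&d+1&1&1\\
\text{even orthogonal}&SO_{even}&SO_{even}&d&1&1\\
\text{twisted linear, $d$ even}&SO_{even}&SO_{odd}&d+1&1&1\\
\text{twisted linear, $d$ odd}&SO_{odd}&Sp&d&1&\chi\\
\text{unitary}&U&U&d&\sgn_{E/F}^{d^+}&\sgn_{E/F}^{d^-}\\
\text{base change}&U&U&d&\sgn_{E/F}^{d^++1}&\sgn_{E/F}^{d^-}
\end{array}$$
Here $\chi^2=1$, and $\delta^-\delta^+=\delta$ in the third row. In the untwisted cases, $s$ is $-1$ on $\St^-$ and $1$ on $\St^+$. In the base change case, its first component is this same element and its second is $1$. In the twisted linear case, $s$ is $-1$ on the first half of the basis of $\St^-$ and $1$ on all other basis vectors.

\subsection{The transfer factor}

Suppose that $(y^-,y^+)\in H(F)$ corresponds to $x$, or to $\tilde x$. Then $(A,y)$ is the product of the pairs $(A^\pm,y^\pm)$ describing the two components, and $I=I^-\sqcup I^+$. Let $\Delta$ be the transfer factor of this couple, without $\Delta_{IV}$, normalized by the choices of 1.3. Its definition is recalled in 2.2.

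Let $P$, $P_-$, $P_+$ be the characteristic polynomials of $y$ on the $E$-spaces $A$, $A^-$, $A^+$. When $E\neq F$, the formulas presuppose $P(-1)\neq0$; formula 2.6(2) does not. For $b\in A^{\natural\times}$, put
$$\sgn^-(b)=\prod_{i\in I^-}\sgn_{F_i/F_{\pm i}}(b_i).$$
Define $C\in A^\times$ by the following list.
$$\begin{array}{ll}
\text{\bf Symplectic}&-\eta\,c\,P'(y)P_-(-1)\,y^{1-d/2}\\[2pt]
\text{\bf Odd orthogonal}&-2\eta\,c\,P'(y)P(-1)\,y^{(3-d)/2}(1+y)(y-1)^{-1}\\[2pt]
\text{\bf Even orthogonal}&2\eta\,c\,P'(y)P(-1)\,y^{1-d/2}(1+y)(y-1)^{-1}\\[2pt]
\text{\bf Twisted linear, $d$ even}&\eta\,x^{-1}P'(y)P(-1)\,y^{1-d/2}(1+y)\\[2pt]
\text{\bf Twisted linear, $d$ odd}&x_D\,x^{-1}P'(y)P(1)\,y^{(3-d)/2}(y-1)\\[2pt]
\text{\bf Unitary, $d$ even}&\eta\,c\,P'(y)P(-1)^{-1}y^{1-d/2}\\[2pt]
\text{\bf Unitary, $d$ odd}&-\eta\,c\,P'(y)P(-1)^{-1}y^{(1-d)/2}(1+y)\\[2pt]
\text{\bf Base change, $d$ even}&\eta\,x^{-1}P'(y)P(-1)^{-1}y^{1-d/2}(1+y)\\[2pt]
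\text{\bf Base change, $d$ odd}&-\eta\,x^{-1}P'(y)P(-1)^{-1}y^{(3-d)/2}
\end{array}$$

\ass{Proposition}{The element $C$ belongs to $A^\natural$. In the symplectic and orthogonal cases, and in the twisted linear case with $d$ even,
$$\Delta=\sgn^-(C).$$
In the twisted linear case with $d$ odd,
$$\Delta=\chi\big(\eta x_DP(1)P_-(-1)\big)\,\sgn^-(C).$$
In the unitary and base change cases,
$$\Delta=\mu^-\big(P_-(0)/P_-(-1)\big)\,\mu^+\big(P_+(0)/P_+(-1)\big)\,\sgn^-(C).$$}

\subsection{Complements}

We explain the three differences from [W2].

{\bf The symplectic case.} In [W2], $P(-1)$ stands in place of $P_-(-1)$. This multiplies the result by $\sgn_{\delta^-}(P_+(-1))$, which is $1$ if $\delta^-=1$, if $d^+=0$, or if $y^+$ is close to $1$. In general the resulting function is not a transfer factor. Indeed, by [LS], lemma 4.4.A, multiplying both elements by the central element $-1$ must multiply $\Delta$ by a constant. Take $d^-=d^+=2$, $A^-=F(\sqrt{\delta^-})$ and $A^+=F[\sqrt{\delta'}]$. Replacing $y$ by $-y$ multiplies the element $C$ of [W2] by $P(1)/P(-1)$, which is $\delta^-\delta'$ modulo squares. The constant would be $\sgn_{\delta^-}(\delta^-\delta')$, whereas $\delta'$ is arbitrary.

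{\bf The unitary and base change cases, with $d$ even.} In [W2], $-C$ stands in place of $C$. This multiplies the result by the constant $\sgn_{E/F}(-1)^{d^-}$, and amounts to using the pinning $-N$ instead of $N$. The discrepancy already shows in rank one. Let $F$ be $p$-adic and $(V_1,q_1)$ a symplectic plane. Give $V=V_1\otimes_FE$ the hermitian form $jq_1$, where $j\in E^\times$ and $\bar j=-j$. Then $SU(V)=Sp(V_1)$, and a common pinning gives $\eta=j\eta_1$. An element of $Sp(V_1)$ with parameters $(E,y,c_1)$ has parameters $(E\times E,(y,\bar y),(jc_1,-jc_1))$ in $U(V)$. Near $1$, the factors for the endoscopic groups $SO_2$ and $U_1\times U_1$ both reduce to the same product $\Delta_I\Delta_{II}$. The formulas of [W2] give respectively
$$\sgn_{E/F}\big(-\eta_1c_1(y-\bar y)\big)\quad\text{and}\quad\sgn_{E/F}\big(-j^2\eta_1c_1(y-\bar y)\big).$$
These differ by $\sgn_{E/F}(-1)$. With the list of 1.6 they agree.

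\section{Proof in all cases}

For $b,b'\in A^\times$, write $b\equiv b'$ if $b/b'=z\bar z$ for some $z\in A^\times$. Thus $b^{-1}\equiv\bar b$, squares of $A^{\natural\times}$ are $\equiv1$, and $\sgn^-$ respects this relation.

\subsection{Tori and roots}

Let $S$ be the torus $\{z\in A^\times:z\bar z=1\}$, that is, the centralizer of $(y^-,y^+)$ in $H$. The definition of $\Delta$ starts by choosing an admissible embedding ([LS], 1.3; [KS], 3.3). This realizes $S$ as a maximal torus of $G_0$, and so gives an identification
$$(V_0,q_0)=(A,[c_0])\oplus(D,c_D).$$
Let $T$ be the torus with $T(F)=A^\times$, with an extra factor $F^\times$ in the odd twisted linear case. It maps onto $S$ by $t\mapsto t/\bar t$. In the twisted cases $T$ is the centralizer of $S$ in $G$, we have $\theta(t)=\bar t^{-1}$, and this map is the norm.

We choose $t\in A^\times$ such that $t/\bar t=y$. In the untwisted cases any such $t$ will do, and one exists by Hilbert's theorem 90. In the twisted cases we put
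$$c=c_0,\qquad t=\bar c/\bar x,\qquad t_D=c_D/x_D.$$
The symmetry of $\tilde\theta$ gives $c/\bar c=(-1)^{d+1}\nu/\bar\nu$, whence $t/\bar t=y$. The form $(t,t_D)\tilde\theta$ is $[x]\oplus x_D$, so we may assume that it equals $\tilde x$. Terms indexed by $D$ are to be omitted outside the odd twisted linear case.

Let $\Phi=\Phi^-\sqcup\Phi^+$ be the set of $F$-homomorphisms $A\to\bar F$, and $\Phi_E$ the subset of $E$-linear ones. Every $\Gamma$-orbit in $\Phi$ meets $\Phi_E$. Write $z_\phi=\phi(z)$ and $\bar\phi(z)=\phi(\bar z)$. We regard $\phi$ as a character of $S$, so that $\bar\phi=-\phi$. Let $\check\phi$ be the cocharacter of $S$ which pairs to $1$ with $\phi$ and to $0$ with $\Phi\setminus\{\phi,\bar\phi\}$. The nonzero weights of $S$ in $V_0\otimes_F\bar F$ are the $\phi\in\Phi$. Those of $\hat S$ in $\St$ are the $\check\phi$ with $\phi\in\Phi_E$. All have multiplicity one. For $\alpha\in X^*(S)$, we denote its stabilizers by $\Gamma_\alpha$ and $W_\alpha$, and its field of definition by $F_\alpha$.

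Let $G_1$ be the quasi-split group dual to $\hat G$ in the untwisted cases, and to $(\hat G^{\hat\theta})^0$ in the twisted cases. Thus $G_1=G_0$, except in the twisted linear case, where $G_1$ is $SO_{d+1}$ or $Sp_{d-1}$. The root systems $R(G_0)$, $R(G_1)$ and $R(H)$ all lie in $X^*(S)$. The first two consist of the $\phi-\psi$, for $\phi,\psi\in\Phi_E$ and $\psi\neq\phi,\bar\phi$, together with the $2\phi$ for a symplectic group, or the $\phi$ for an odd orthogonal group. The same description holds for $H^\pm$, with $\Phi^\pm$ in place of $\Phi$.

For $\alpha\in X^*(S)$, put
$$u_\alpha=\prod_{\phi\in\Phi,\ \langle\alpha,\check\phi\rangle>0}t_\phi^{\langle\alpha,\check\phi\rangle}.$$
For instance $u_{\phi-\psi}=t_\phi\bar t_\psi$, $u_\phi=t_\phi$ and $u_{2\phi}=t_\phi^2$. We have $\sigma(u_\alpha)=u_{\sigma\alpha}$ and $u_\alpha/u_{-\alpha}=\alpha(y)$. Therefore
$$a_\alpha=u_\alpha-u_{-\alpha}\qquad(\alpha\in R(G_1))\leqno(1)$$
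are $a$-data. We take arbitrary $\chi$-data $(\chi_\alpha)$ on $R(G_1)$. Each root of $G_0$ or $H$ is a positive multiple of a root of $G_1$. As in [KS], it inherits the $a$-datum and $\chi$-datum of that root.

\subsection{The definition of the transfer factor}

We recall the definitions of [LS], \S3 and [KS], \S\S4 and 5.3, as they read for the above choices. In the twisted cases we use the corrected factor $\Delta'$ of [KS2], which is also the convention of [W2]. We write $\Delta=\Delta_I\Delta_{II}\Delta_{III}$, including the term $\Delta_{III_1}$ of the untwisted theory in $\Delta_I$.

For a pinned group, $n$ denotes the usual section of the Weyl group. It is multiplicative on reduced words. It sends a simple reflection to the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the map from $SL_2$ which takes $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to the root vector of the pinning.

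{\bf The term $\Delta_I$.} Choose a positive system in $R(G_0)$. Choose $h\in G_0(\bar F)$ carrying the Borel pair of the pinning to the corresponding pair with torus $S$, and use $h$ to identify the two tori over $\bar F$. Let $\omega(\sigma)$ be the Weyl element represented by $h^{-1}\sigma(h)$. The splitting invariant is the class in $H^1(F,S)$ of
$$\lambda(\sigma)=h\,m(\sigma)\,\sigma(h)^{-1},\qquad m(\sigma)=\Big(\prod_{\beta>0,\ \sigma^{-1}\beta<0}\check\beta(a_\beta)\Big)n(\omega(\sigma)).$$
{\sl This class does not depend on the positive system} ([LS], 2.3.3).

Given a cocycle $z$ in $S$, the twisted action $\sigma*v=z(\sigma)\sigma(v)$ on $V_0\otimes_F\bar F$ replaces $[c_0]$ by another form $[c_z]$. The map $z\mapsto c_z/c_0$ is the usual isomorphism from $H^1(F,S)$ to $A^{\natural\times}$ modulo $\equiv$. The image of $s$ in $\hat S$ is $-1$ on the factors indexed by $I^-$ and $1$ on the others, so the Tate--Nakayama pairing with $s$ is $\sgn^-$. One pairs $s$ with $\lambda$ and, in the untwisted cases, with the cocycle comparing $x$ to $y\in G_0(F)$. The latter has $c_z=c$. Hence in all cases
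$$\Delta_I=\sgn^-(c_\lambda/c).\leqno(1)$$

{\bf The term $\Delta_{II}$.} It is the product of
$$\chi_\alpha\big((\alpha(y)-1)/a_\alpha\big)$$
over the $\Gamma$-orbits in $R(G_1)\setminus R(H)$. There is one exception: in the odd twisted linear case, the factor attached to $\alpha=2\phi$, for $\phi\in\Phi^-$, is $\chi_\alpha((y_\phi+1)/2)$.

{\bf The term $\Delta_{III}$.} For $M=G_1$ or $H$, the $\chi$-data define an embedding $\xi_M:{}^LS\to{}^LM$, as follows ([LS], 2.5 and 2.6). A positive system in $R(M)$ identifies $\hat S$ with the diagonal torus of $\hat M$. An element $w\in W_F$ then acts on $\hat S$ as $\omega(w)\rtimes w$, with $\omega(w)$ in the Weyl group, and
$$\xi_M(w)=r(w)\,n(\omega(w))\rtimes w.$$
To define $r$, choose a root $\beta$ in each orbit of $\Gamma\times\{\pm1\}$. For $\alpha\in\Gamma\beta$, choose $w_\alpha\in W_F$ with $w_\alpha\alpha=\beta$, and put
$$r_\alpha(w)=\chi_\beta\big(w_\alpha\,w\,w_{w^{-1}\alpha}^{-1}\big).$$
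If $-\beta\in\Gamma\beta$, one requires $w_{-\alpha}w_\alpha^{-1}$ to be the same for all $\alpha>0$ in the orbit. Let $\mathcal R$ be the union of the sets $\Gamma\beta$, where only the positive roots are kept if $-\beta\in\Gamma\beta$. Regarding roots as cocharacters of $\hat S$,
$$r(w)=\epsilon(w)\prod_{\alpha\in\mathcal R}\alpha(r_\alpha(w)).$$
Here $\epsilon(w)$ is a product of terms $\alpha(-1)$ over certain roots $\alpha$ such that $\alpha$ and $w^{-1}\alpha$ have opposite signs. {\sl The $\hat M$-conjugacy class of $\xi_M$ does not depend on the positive system} ([LS], 2.6).

Taking representatives which agree on $\hat S$, we have ${}^L\xi\circ\xi_H=\mathbf a\cdot\xi_{G_1}$ for a cocycle $\mathbf a$ of $W_F$. In the untwisted cases $\mathbf a$ takes values in $\hat S\subset\hat T$, and $\Delta_{III}$ is its Langlands pairing with $y$, or equivalently with $t$. In the twisted cases it takes values in $\hat T$. Since $\tilde x\in T(F)\tilde\theta$, the cocycle $v$ of [KS], lemma 4.4.A, is trivial. The hypercohomology pairing then reduces to the Langlands pairing of $\mathbf a$ with $(t,t_D)$ ([KS], (A.3.13); [KS2], 4.3).

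Let $\mathbf a_\phi$ be the character by which $\mathbf a|_{W_\phi}$ acts on the line of weight $\check\phi$ in $\St$. In the odd twisted linear case, let $\mathbf a_D$ be the character by which $\mathbf a$ acts on the line of weight zero. As $T$ is an induced torus, Shapiro's lemma gives in all cases
$$\Delta_{III}=\mathbf a_D(t_D)\prod_\phi\mathbf a_\phi(t_\phi),\leqno(2)$$
where $\phi\in\Phi_E$ runs over representatives of $\Phi/\Gamma$.

\subsection{Highest weight vectors}

Let $e$ be a highest weight vector, of weight $\varpi$, in a representation of a pinned group with simple root vectors $X_\alpha$. We need three elementary facts.

(1) {\sl The vector $e_\gamma=n(\omega)e$ depends only on $\gamma=\omega\varpi$. In particular $n(\omega)e=e$ if $\omega\varpi=\varpi$.}

Indeed, the stabilizer of $\varpi$ is generated by simple reflections, and the corresponding subgroups $SL_2$ fix $e$. In general, write $\omega=\omega_1\omega_2$ with $\omega_2$ in the stabilizer and $\omega_1$ minimal in its coset. The lengths add, so $n(\omega)e=n(\omega_1)e$.

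(2) {\sl If $\alpha$ is simple and $k=\langle\gamma,\check\alpha\rangle>0$, then $X_\alpha^ke_{\gamma-k\alpha}=(-1)^kk!\,e_\gamma$.}

Indeed, $\omega^{-1}\alpha>0$. So $X_\alpha e_\gamma=0$ and $e_{\gamma-k\alpha}=n(\omega_\alpha)e_\gamma$, where $\omega_\alpha$ is the reflection in $\alpha$. The formula can now be read in the $k$-th symmetric power of the standard representation of $SL_2$.

(3) {\sl If an automorphism $\sigma$ of the root datum fixes $\varpi$, and if $\alpha$ and $\sigma^{-1}\alpha$ have opposite signs, then $\langle\varpi,\check\alpha\rangle=0$.}

Indeed, this number equals $\langle\varpi,\sigma^{-1}\check\alpha\rangle$, and $\varpi$ is dominant.

\subsection{The term $\Delta_I$}

Put $\kappa=2$ if $G_0$ is orthogonal and $\kappa=1$ otherwise. Define $\Pi\in A^\times$ by
$$\Pi_\phi=\prod_{\beta\in R(G_0),\ \langle\phi,\check\beta\rangle>0}a_\beta^{\langle\phi,\check\beta\rangle}.$$
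The exponents add up to $\ell$, so $\bar\Pi=(-1)^\ell\Pi$. Since $N$ is skew-adjoint, $\eta/\bar\eta=(-1)^\ell c_0/\bar c_0$. Hence $\eta\Pi/c_0$ belongs to $A^\natural$.

\ass{Lemma}{We have $c_\lambda\equiv\kappa\eta\Pi$.}

{\sl Proof.} If $G_0=SO_2$, then $\lambda$ and $\Pi$ are trivial and $\eta\equiv2c_0$, which is the assertion. We exclude this case.

It suffices to examine a factor $F_i$ which is a field. Take $\phi\in\Phi_E$ factoring through $F_i$, and $\tau\in\Gamma$ with $\tau\phi=\bar\phi$. The idempotent $v\in A\otimes_F\bar F$ attached to $\phi$ is fixed by $\Gamma_\phi$, and satisfies $[b](\tau v,v)=b_\phi$ for every $b$. Consequently, up to a norm,
$$(c_\lambda)_\phi=q_0(\tau*v,v)$$
for any nonzero vector $v$ of weight $\phi$ which is fixed by $\Gamma_\phi$ under the action twisted by $\lambda$.

{\sl Choose the positive system so that $\phi$ is dominant.} Let $e\in V_0$ span the $E$-line stable under the Borel subgroup of the pinning. Let $e'$ be its component in the summand $V_0\otimes_E\bar F$ of $V_0\otimes_F\bar F$, so that $e'=e$ if $E=F$. Then $v=he'$ has weight $\phi$. For $\sigma\in\Gamma$, the vector
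$$\sigma*v=h\,m(\sigma)\,\sigma(e')$$
has weight $\sigma\phi$, and $\sigma(e')$ is a highest weight vector.

If $\sigma\in\Gamma_\phi$, then $\sigma(e')=e'$, and $m(\sigma)$ fixes $e'$ by 2.3(1) and 2.3(3). So $v$ is fixed, as required.

For $\sigma=\tau$, the weight $-\phi$ is antidominant. By 2.3(1), we may therefore replace $\omega(\tau)$ by the longest element $\omega_0$. Every $\beta$ with $\langle\phi,\check\beta\rangle>0$ satisfies $\beta>0$ and $\tau^{-1}\beta<0$. So the toral part of $m(\tau)$ acts on the weight $-\phi$ by $\Pi_\phi^{-1}$. Put $f=n(\omega_0)e$, which lies in $V_0$ because $n(\omega_0)$ is rational. We obtain
$$q_0(\tau*v,v)=\Pi_\phi^{-1}q_0(f,e).$$

To compute $N^\ell f$, climb from the lowest to the highest weight of $V_0\otimes_E\bar F$ by simple roots, using 2.3(2). For a symplectic or unitary group there is one path, and $k=1$ at every step. For an odd orthogonal group there is one path, with one step where $k=2$. For an even orthogonal group there are two paths, and $k=1$ throughout. Thus $N^\ell f=(-1)^\ell\kappa e$, and we may take $\eta=(-1)^\ell\kappa\,q_0(f,e)$. Finally
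$$c_\lambda\equiv\frac{(-1)^\ell\eta}{\kappa\Pi}=\frac{\eta}{\kappa\bar\Pi}\equiv\kappa\eta\Pi.\eqno\square$$

\subsection{The embeddings $\xi_M$}

Let $M$ be $G_1$, $H^-$ or $H^+$; in the last two cases, read $\Phi^\pm$ for $\Phi$. For $\phi\in\Phi_E$, the group $W_\phi$ acts through $\xi_M$ on the line of weight $\check\phi$ in the standard representation. Call this character $\zeta^M_\phi$. It depends only on the conjugacy class of $\xi_M$.

\ass{Lemma}{With $\phi\in\Phi_E$ running over representatives of $\Phi/\Gamma$, we have
$$\prod_\phi\zeta^M_\phi(t_\phi)=\prod_{\alpha\in R(M)/\Gamma}\chi_\alpha(u_\alpha).$$}

{\sl Proof.} Both sides are $1$ if $M$ is a torus. Otherwise fix $\phi$, and {\sl choose the positive system so that $\check\phi$ is dominant.} Let $w\in W_\phi$. The highest weight vector is fixed by $1\rtimes w$. So $\omega(w)$ fixes its weight, and $n(\omega(w))$ fixes the vector by 2.3(1). It is also fixed by $\epsilon(w)$, by 2.3(3). There remains
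$$\zeta^M_\phi(w)=\prod_{\alpha\in\mathcal R}r_\alpha(w)^{\langle\alpha,\check\phi\rangle}.$$
The group $W_\phi$ permutes the roots of $\mathcal R$ which have nonzero exponent, since it preserves their signs. By the definition of the transfer, the product of the $r_\alpha(w)$ over the $W_\phi$-orbit of $\alpha$ is the value of $\chi_\alpha$ on the transfer of $w$ to $W_\phi\cap W_\alpha$. By 1.1, therefore,
$$\zeta^M_\phi(t_\phi)=\prod_\alpha\chi_\alpha\big(\Nm_{F_\alpha F_\phi/F_\alpha}t_\phi\big)^{\langle\alpha,\check\phi\rangle}.$$
Since $\mathcal R$ contains one root of each pair $\pm\alpha$, and $\chi_{-\alpha}=\chi_\alpha^{-1}$, we may let $\alpha$ run over the $\Gamma_\phi$-orbits of roots with $\langle\alpha,\check\phi\rangle>0$. This expression no longer involves the positive system.

Multiplying over $\phi$ gives a product over the $\Gamma$-orbits of pairs $(\phi,\alpha)$ with $\langle\alpha,\check\phi\rangle>0$. Group its terms according to $\alpha$. The norm is the product of the $t_\psi$ over the $\Gamma_\alpha$-orbit of $\phi$, so the terms attached to $\alpha$ multiply to $\chi_\alpha(u_\alpha)$. \hfill$\square$

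\subsection{Cancellation of the $\chi$-data}

We first note, for $E=F$:

(1) {\sl The signature of the action of $\Gamma$ on $\Phi^-$ is the character $\sgn^-|_{F^\times}$. If $H^-$ is even orthogonal, it equals $\sgn_{\delta^-}$.}

Indeed, the permutation representation is the sum over $i\in I^-$ of the representations $\Ind_{F_{\pm i}}^F(1\oplus\sgn_{F_i/F_{\pm i}})$. The determinant of such a term is $\sgn_{F_i/F_{\pm i}}$ composed with the transfer. For an even orthogonal group, the Weyl group acts on $\Phi^-$ by even permutations and the outer automorphism by an odd one. This proves (1).

By 1.5(1), $\mathbf a_\phi=\mu^\pm\zeta_\phi^{H^\pm}/\zeta_\phi^{G_1}$ for $\phi\in\Phi_E\cap\Phi^\pm$. Put
$$\mu(t)=\mu^-(\Nm_{A^-/E}t)\,\mu^+(\Nm_{A^+/E}t).$$
Formula 2.2(2) and lemma 2.5 give
$$\Delta_{III}=\mathbf a_D(t_D)\,\mu(t)\prod_{\alpha\in R(H)/\Gamma}\chi_\alpha(u_\alpha)\prod_{\alpha\in R(G_1)/\Gamma}\chi_\alpha(u_\alpha)^{-1}.$$
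On the other hand, our choice 2.1(1) of $a$-data gives
$$\chi_\alpha\big((\alpha(y)-1)/a_\alpha\big)=\chi_\alpha(u_{-\alpha}^{-1})=\chi_{-\alpha}(u_{-\alpha}).$$
Outside the odd twisted linear case, $R(H)\subset R(G_1)$, and all the $\chi_\alpha$ cancel in $\Delta_{II}\Delta_{III}$. With 2.2(1) and lemma 2.4, we get
$$\Delta=\mu(t)\,\sgn^-(\kappa\eta\Pi/c).\leqno(2)$$

In the odd twisted linear case two further factors occur. First, for $\phi\in\Phi^-$, the root $2\phi$ of $G_1$ is replaced in $H$ by $\phi$. The product of the corresponding terms is
$$\prod_{\phi\in\Phi^-/\Gamma}\chi_{2\phi}\Big(\frac{y_\phi+1}2\cdot\frac{t_\phi}{t_\phi^2}\Big)=\sgn^-\Big(\frac{t+\bar t}{2t\bar t}\Big)=\sgn^-\big(2(t+\bar t)\big).$$
Here we used that the argument lies in $A^\natural$: the two orbits of a split $F_i$ cancel, and otherwise $\chi_{2\phi}$ restricts to $\sgn_{F_i/F_{\pm i}}$.

Second, an element of $SO_{2m+1}(\mathbb C)$ which normalizes the torus has determinant $1$. It therefore acts on the line of weight zero by the signature of its action on the nonzero weights. Applying this to $\hat H^+$ and $\hat G_1$, and using (1), we find $\mathbf a_D=\chi\cdot\sgn^-|_{F^\times}$. So in this case
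$$\Delta=\chi(t_D\Nm_{A^+/F}t)\,\sgn^-\big(t_D(t+\bar t)\eta\Pi/c\big).\leqno(3)$$

\subsection{End of the calculation}

It remains to express 2.6(2) and 2.6(3) in terms of $y$. The identification of $C$ will always be modulo $\equiv$ with an element of $A^\natural$, so it also shows that $C\in A^\natural$.

We have $t_\phi\bar t_\psi-\bar t_\phi t_\psi=\bar t_\phi\bar t_\psi(y_\phi-y_\psi)$. The product of these quantities over $\psi\in\Phi_E\setminus\{\phi\}$ is $Q_\phi$, where
$$Q=\bar t^{\,p-2}\,\Nm_{A/E}(\bar t)\,P'(y),\qquad p=\deg P.$$
We shall use that $\bar t^2\equiv y^{-1}$, and that $c=x\bar t$ in the twisted cases.

Suppose first that $E=F$. Since $\bar t(1+y)=t+\bar t$ lies in $A^\natural$, its norm to $F$ is a square. So $\Nm_{A/F}t=\Nm_{A/F}\bar t$ equals $P(-1)$ modulo squares, and likewise for $A^\pm$. Hence
$$Q\equiv P'(y)P(-1)\,y^{1-p/2}.$$
To pass from $Q$ to $\Pi$, we remove the factor $t^2-\bar t^2$ coming from $\psi=\bar\phi$, and insert the factor of the root of $G_0$ proportional to $\phi$, if there is one. Put
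$$X=\frac{y-1}{y+1}=\frac{t-\bar t}{t+\bar t}.$$
Then $\bar X=-X$ and $t^2-\bar t^2\equiv X$.

{\bf Symplectic case.} Here $\Pi=Q$ and $c^{-1}\equiv-c$. By 2.6(1), $\mu(t)=\sgn^-(P_+(-1))$. So $\Delta=\sgn^-(-\eta cQP_+(-1))=\sgn^-(C)$.

{\bf Odd orthogonal case.} We insert $(t-\bar t)^2$, so $\Pi=QX\equiv-QX^{-1}$. Thus $2\eta\Pi/c\equiv C$.

{\bf Even orthogonal case.} We insert nothing, so $\Pi\equiv QX^{-1}$. Thus $2\eta\Pi/c\equiv C$.

{\bf Twisted linear case, with $d$ even.} We insert $t-\bar t$, so $\Pi=Q/(t+\bar t)$. Thus
$$\frac{\eta\Pi}c=\frac{\eta Q}{x\,\bar t^2(1+y)}\equiv\frac{\eta Q}{x\,(1+\bar y)}\equiv\eta x^{-1}Q\,(1+y)\equiv C.$$

{\bf Twisted linear case, with $d$ odd.} We insert $(t^2-\bar t^2)^2$, so $\Pi\equiv QX$. The argument of $\sgn^-$ in 2.6(3) is then $\equiv\eta t_Dx^{-1}Q\,(y-1)$.

We compute $t_D$ modulo squares by comparing determinants. Write $d=2m+1$, and let $f$ be as in 2.4. The space $V_0$ is the sum of $m$ hyperbolic planes and of the line spanned by $N^mf$, and $q_0(N^mf,N^mf)=(-1)^m\eta$. So $\det q_0=\eta$ modulo squares. The form $[cX]$ is alternating, so its determinant is a square. Hence $\det[c]=\Nm_{A/F}X=P(1)/P(-1)$ modulo squares. It follows that
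$$t_D=c_D/x_D\in\eta x_DP(1)P(-1)F^{\times2}.$$
The argument of $\sgn^-$ is therefore $\equiv C$, and that of $\chi$ is $\eta x_DP(1)P_-(-1)$ modulo squares.

{\bf Unitary and base change cases.} Here $\Pi=Q$ and $p=d$. Formula 2.6(2) reads
$$\Delta=\mu(t)\,\sgn^-\big(\eta\,c'\,\bar t^{\,k}\,\Nm_{A/E}(\bar t)\,P'(y)\big),\leqno(1)$$
where $(c',k)=(c,d-2)$ in the unitary case and $(c',k)=(x^{-1},d-3)$ in the base change case.

We may put $t=1+y$ in (1). In the unitary case $t$ was arbitrary. In the base change case, $t$ and $1+y$ differ by an element $b\in A^{\natural\times}$. Put $\varepsilon_\pm=\sgn_{E/F}(\Nm_{A^\pm/E}b)$. Since $\sgn_{F_i/F_{\pm i}}=\sgn_{E/F}\circ\Nm_{F_{\pm i}/F}$, multiplying $t$ by $b$ multiplies the right side of (1) by
$$\varepsilon_-^{d^++1}\,\varepsilon_+^{d^-}\cdot\varepsilon_-^{d-3}\cdot(\varepsilon_-\varepsilon_+)^{d^-}=1.$$

So let $t=1+y$. Then $\Nm_{A^\pm/E}\bar t=P_\pm(-1)/P_\pm(0)$. As $\mu^\pm$ is trivial on norms from $E$ to $F$,
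$$\mu(t)=\mu(\bar t)^{-1}=\mu^-\big(P_-(0)/P_-(-1)\big)\,\mu^+\big(P_+(0)/P_+(-1)\big).$$
Next, $\Nm_{A/E}\bar t\equiv(\Nm_{A/E}t)^{-1}=(-1)^dP(-1)^{-1}$. Finally, $\bar t^{\,k}\equiv y^{-k/2}$ for $k$ even, and $\bar t^{\,k}\equiv y^{-(k+1)/2}(1+y)$ for $k$ odd. Substituting in (1) gives the last four lines of the list. This completes the proof of proposition 1.6. \hfill$\square$

\bigskip

{\bf Bibliography}

\medskip

[GH] J. Gordon, T. C. Hales: {\it Virtual transfer factors}, arXiv:math/0209001

[Ka1] T. Kaletha: {\it On $L$-embeddings and double covers of tori over local fields}, arXiv:1907.05173

[Ka2] T. Kaletha: {\it Covers of reductive groups and functoriality}, arXiv:2209.14357

[Ko] R. Kottwitz: {\it Transfer factors for Lie algebras}, Represent. Theory 3 (1999), 127--138

[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999)

[KS2] R. Kottwitz, D. Shelstad: {\it On splitting invariants and sign conventions in endoscopic transfer}, arXiv:1201.5658

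[LS] R. P. Langlands, D. Shelstad: {\it On the definition of transfer factors}, Math. Ann. 278 (1987), 219--271

[T] K.-F. Tam: {\it Admissible embedding of $L$-groups and essentially tame local Langlands correspondence}, arXiv:1111.4732

[W1] J.-L. Waldspurger: {\it Int\'egrales orbitales nilpotentes et endoscopie pour les groupes classiques non ramifi\'es}, Ast\'erisque 269 (2001)

[W2] J.-L. Waldspurger: {\it Les facteurs de transfert pour les groupes classiques: un formulaire}, arXiv:0911.1615

\end{document}
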